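# Independent significance tests for forward stepwise model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated $\chi$ test of Loftus and Taylor (2014) is exact at the first step of forward stepwise with grouped variables. Later work made it exact at every step, but the resulting $p$-values are dependent. We construct truncated $\chi$ $p$-values that are both exact and independent, for every design and every mean vector, using no sampling or randomization. We also determine the worst-case cost of independence: the fractions of log-evidence retained at the different steps can have any sum below one, and no sum above one. A second construction, for nested hypotheses, allows unknown variance. These results give finite-sample false discovery rate control along the path. Finally, we show that the original iterated test, which appeared conservative in simulations, can have size tending to one at the second step.

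## 1. Introduction

Suppose a response is to be explained by a few groups of predictors, chosen one at a time by forward stepwise. At each step we would like a $p$-value for the entering group, and from these $p$-values a rule for stopping. Classical $\chi^2$ tests are invalid because the data chose the hypotheses.

Building on Lockhart et al. (2014) and Taylor, Loftus and Tibshirani (2013), Loftus and Taylor (2014) derived a statistic $T\chi$ that is exactly uniform at the first step under the global null. At later steps they reapplied it to the residual and ignored the earlier selections. Their simulations suggested that this is conservative, though they claimed no proof. Tibshirani et al. (2016), Loftus and Taylor (2015) and Yang et al. (2016) then obtained exact tests at every step by conditioning on all the selections.

Those exact $p$-values are dependent, whereas the stopping rules of G'Sell et al. (2016) require independence. G'Sell et al. raise the problem of finding an independent version for least angle regression. Fithian et al. (2015) obtain independence for the stronger null hypothesis that the current model is already correct, but their tests require sampling from a constrained Gaussian law. Azaïs and De Castro (2022) control the false discovery rate (FDR) along the least angle path for orthogonal designs. We know of no earlier construction that gives, for general designs, exact and independent $p$-values for the contribution of each entering group.

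As an example of what can go wrong, take pure noise and a large number of predictors with common correlation $\rho$. Theorem 5 gives the following limiting rejection rates for the iterated test at step two, at nominal level $0.05$.

| $\rho$ | 0.2 | 0.5 | 0.9 |
|---|---|---|---|
| Limiting size | 0.082 | 0.136 | 0.207 |

The tests constructed here have size exactly $0.05$ in all of these designs.

Section 2 describes the selection event. Section 3 contains the main results: exact independent $p$-values (Theorem 2), the sharp cost of independence (Theorem 3), and a version for nested hypotheses (Theorem 4). Section 4 treats the iterated test and Section 5 treats stopping rules. The appendix gives a power bound for any sparsity level.

## 2. Forward stepwise model selection

### 2.1 Background and notation

Let $y\sim N(\mu,\sigma^2I_n)$, with $\mu\in\mathbb R^n$ arbitrary. Unless stated otherwise $\sigma$ is known, and we scale it to one. The groups are fixed matrices $X_1,\dots,X_G$ with weights $w_g>0$. They may overlap or be rank deficient.

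Write $g_1,\dots,g_K$ for the *path* of selected groups. Let $Q_s$ project onto the orthogonal complement of the columns of $X_{g_1},\dots,X_{g_s}$, with $Q_0=I$. Step $s$ selects the remaining group with the largest score $\|B_{g,s}y\|$, breaking ties by index. We allow two choices of $B_{g,s}$:

- $B_{g,s}=X_g^TQ_{s-1}/w_g$, which is Algorithm 1 of Loftus and Taylor (2014);
- $w_g^{-1}$ times the projection onto the column space of $Q_{s-1}X_g$, which is the classical criterion based on the drop in residual sum of squares.

Put $P_s=Q_{s-1}-Q_s$ and $k_s=\operatorname{rank}P_s$. The number of steps $K$ is fixed, and small enough that every $k_s\ge1$ almost surely. The hypothesis that group $g_s$ adds nothing to its predecessors is the *incremental null*
$$H_s:\ P_s\mu=0 .$$
Let $f_s$ and $\bar F_s$ be the density and survival function of $\chi_{k_s}$. Both are log-concave.

### 2.2 The selection event

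Define
$$t_s=\|P_sy\|,\qquad u_s=P_sy/t_s,\qquad Z=(g_1,\dots,g_K,\ u_1,\dots,u_K,\ Q_Ky).$$
For $z\in[0,\infty)^K$ put $y(z)=Q_Ky+\sum_iz_iu_i$, so that $y=y(t)$. Let $D=D(Z)$ be the set of $z\in[0,\infty)^K$ satisfying
$$\|B_{h,s}\,y(z)\|\le z_s\|B_{g_s,s}u_s\|\qquad\text{for all }s\le K,\ h\notin\{g_1,\dots,g_s\}.\tag{1}$$
The following is a joint form of the polar coordinate argument of Loftus and Taylor (2014, 2015).

**Lemma 1.** *The set $D$ is closed and convex. Given $Z$, the vector $t=(t_1,\dots,t_K)$ has density proportional to*
$$\mathbf 1_D(z)\prod_{s=1}^Kf_s(z_s)\exp(z_s\,u_s^T\mu).\tag{2}$$

*Proof.* Each inequality in (1) bounds the norm of an affine function by a linear function, so $D$ is closed and convex.

Fix a path of positive probability. A difference of two squared scores is a quadratic form in $y$, so it vanishes either identically or on a null set. In the first case the tie is always resolved in the same way. Also $B_{g_s,s}=B_{g_s,s}P_s$. Hence, up to a null set, this path is selected exactly when $t$ satisfies (1).

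For the fixed path, $P_1,\dots,P_K,Q_K$ are mutually orthogonal projections, so the corresponding components of $y$ are independent. Writing each $P_sy$ in polar coordinates gives the product in (2). Conditioning on the path multiplies it by $\mathbf 1_D$. ∎

In particular, $t$ lies in the interior of $D$ almost surely.

## 3. Significance testing with model selection

### 3.1 Background

For an interval $I$ with endpoints $a<b$, put
$$T\chi_s(x;I)=\frac{\bar F_s(x)-\bar F_s(b)}{\bar F_s(a)-\bar F_s(b)}\le\frac{\bar F_s(x)}{\bar F_s(a)}\qquad(x\in I).\tag{3}$$
Let $[V_s^-,V_s^+]$ be the range over which $t_s$ can move, with the other coordinates fixed, while $t$ stays in $D$. The known exact $p$-value is
$$T_s=T\chi_s\big(t_s;[V_s^-,V_s^+]\big).$$
It is uniform under $H_s$ by Lemma 1. The $T_s$ are dependent because the limits for one coordinate involve the others.

Call $p$-values $p_1,\dots,p_K$ **jointly exact** if, for every $\mu$ and conditionally on the path, those with $H_s$ true are i.i.d. uniform and independent of the rest. Uniform variables drawn without looking at the data meet this definition, so each construction below comes with a bound on its power.

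Throughout, $\omega_1,\dots,\omega_K$ are fixed positive numbers with $\sum_s\omega_s\le1$. Two natural choices are $\omega_s=1/K$ and $\omega_s=1/(s(s+1))$.

### 3.2 Independent $T\chi$ statistics

The density (2) factorizes on any box contained in $D$. We therefore partition $D$ into boxes and condition on the box that contains $t$. The difficulty is to keep the box long in a coordinate that carries signal when another coordinate is close to the boundary. We use an anisotropic version of the Whitney decomposition, in which a separating hyperplane decides which side to cut. Let $e_s$ denote the coordinate vectors.

**Algorithm 1.** Fix an offset $\xi\in[0,1)$.

1. For each $s$, let $I_s$ be the interval $(2^{\xi+j},2^{\xi+j+1}]$, $j\in\mathbb Z$, that contains $t_s$.
2. Let $m$ be the center of $I_1\times\dots\times I_K$, and let $\ell_s$ be the length of $I_s$. If all $2K$ points $m\pm\ell_se_s/(2\omega_s)$ lie in $D$, return $p_s=T\chi_s(t_s;I_s)$ for every $s$.
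3. Otherwise let $x$ be the first of these points outside $D$. Take $a\ne0$ such that $a^Tz\ge a^Tx$ for all $z\in D$.
4. Let $i$ be the first index maximizing $|a_i|\ell_i/\omega_i$. Cut $I_i$ at the geometric mean of its endpoints, keep the piece containing $t_i$, and go to step 2.

The vector in step 3 is explicit. If $x$ has a negative coordinate, take $a=e_j$ for the first such $j$. Otherwise write the first violated inequality of (1) as $\varphi(z)\le0$ and take $a=-\nabla\varphi(x)$. The gradient exists because the norm in that inequality is positive at $x$, and convexity of $\varphi$ gives the required property.

Put $\delta_s=\min(t_s-V_s^-,\,V_s^+-t_s)$, so that $0<\delta_s\le t_s$ almost surely.

**Theorem 2.** *For every design and every offset $\xi$, the following hold.*

*(a) Almost surely Algorithm 1 stops, having cut $I_s$ at most $1+\log_2\{t_s/(\omega_s\delta_s)\}$ times.*

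*(b) Its $p$-values are jointly exact.*

*(c) Whenever $t_s^2\ge8(k_s-1)$,*
$$p_s\le\exp\left(-\zeta_s\,\omega_s\,t_s\delta_s/16\right),$$
*where $\zeta_s\in(0,1]$ is the relative position of $\log_2t_s$ within a dyadic cell specified in the proof. If $\xi$ is drawn uniformly, then $\zeta_s$ is uniform given $y$.*

For unit-norm groups of size one and equal weights, $t_1\delta_1=\lambda_1(\lambda_1-\lambda_2)$ is the covariance statistic of Lockhart et al. (2014). Part (c) says that a fraction of this quantity, and of its analogue at each later step, is retained. A random offset is needed only to describe $\zeta_s$, and not for validity.

*Proof.* (a) Suppose step 4 cuts $I_i$, and put $\Gamma=|a_i|\ell_i/\omega_i>0$. Since $t$ is in the current box and $|a_s|\ell_s\le\omega_s\Gamma$ for all $s$,
$$a^T(t-x)=a^T(t-m)+a^T(m-x)\le\tfrac12\sum_s|a_s|\ell_s+\tfrac12\Gamma\le\Gamma .$$
The point $t-\delta_i\operatorname{sign}(a_i)e_i$ belongs to $D$, so $|a_i|\delta_i\le a^T(t-x)$. Combining the two inequalities shows that $I_i$ is cut only if $\ell_i\ge\omega_i\delta_i$.

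After $j$ cuts, the endpoints of $I_s$ have ratio $2^{2^{-j}}$. Since $2^v-1\le v$ on $[0,1]$, this gives $\ell_s\le t_s2^{-j}$. So $I_s$ is cut at most $j_s$ times, where $j_s$ is the least integer with $t_s2^{-j_s}<\omega_s\delta_s$.

(b) Every point of the final box is a convex combination of $m$ and the $2K$ test points, with weight at most $\omega_s$ on a test point in direction $s$. The center $m$ is itself the midpoint of two test points. Hence the final box lies in $D$.

Given $Z$, the algorithm consults $t$ only to learn which of a set of intervals contains a coordinate. Every point of the final box gives the same answers. The possible final boxes therefore form a countable partition of almost all of $D$, and a box is returned exactly when it contains $t$.

By (2), given $Z$ and the final box, the $t_s$ are independent. If $H_s$ holds then $u_s^T\mu=0$, so $t_s$ has the $\chi_{k_s}$ law truncated to $I_s$, and $p_s$ is uniform. The set of true hypotheses is determined by the path. Averaging over the box and the rest of $Z$ gives joint exactness.

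(c) Write $\log_2t_s=\xi+(N+\zeta_s)2^{-j_s}$ with $N\in\mathbb Z$ and $\zeta_s\in(0,1]$. The integer $j_s$ does not depend on $\xi$, so $\zeta_s$ is uniform when $\xi$ is. Since $\omega_s\delta_s\le t_s$, we have $j_s\ge1$ and $t_s2^{-j_s}\ge\omega_s\delta_s/2$.

Let $l$ be the left endpoint of the final $I_s$. By (a), $t_s/2\le l\le t_s2^{-\zeta_s2^{-j_s}}$. Using $1-2^{-v}\ge v/2$ on $[0,1]$, we get
$$t_s-l\ge\zeta_s\omega_s\delta_s/4 .$$
By log-concavity, the hazard rate of $\chi_{k_s}$ satisfies
$$f_s(x)/\bar F_s(x)\ge-(\log f_s)'(x)=x-(k_s-1)/x.\tag{4}$$
This is at least $t_s/4$ for $x\ge t_s/2$. By (3), $p_s\le\exp\{-(t_s-l)t_s/4\}$, which proves the claim. ∎

The proof uses only Lemma 1. It applies equally to least angle regression, whose selection events are polyhedral (Tibshirani et al., 2016). It therefore supplies the independent $p$-values for incremental nulls sought by G'Sell et al. (2016).

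### 3.3 The price of independence

We now ask whether the factors $\omega_s$ are necessary, and whether the constant $1/16$ can be removed. We measure the evidence at step $s$ by
$$\bar T_s=\bar F_s(t_s)/\bar F_s(V_s^-).$$
This satisfies $T_s\le\bar T_s$, with equality when $V_s^+=\infty$. The procedures in this subsection may use auxiliary randomness independent of $y$.

**Theorem 3.** *(a) For every design and every $0<\varepsilon\le1/2$, there are explicit jointly exact $p$-values with the following property. For almost every $y$, with probability at least $1-\varepsilon$ given $y$,*
$$p_s\le\frac K\varepsilon\left(1+\omega_s\log\frac1{\bar T_s}\right)^2\bar T_s^{\,\omega_s}\qquad\text{for all }s\le K.$$

*(b) For every $K$ there is a design of $K+2$ unit-norm columns, with unit weights, for which the following holds under either score. Suppose jointly exact $p$-values satisfy*
$$\mathbb P\big(p_s\le C\,\bar T_s^{\,c_s}\text{ for all }s\mid y\big)\ge\varepsilon_0$$
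*for almost every $y$, with constants $C,\varepsilon_0>0$ and $c_s\ge0$. Then $\sum_sc_s\le1$.*

Taking $\omega_s>c_s$ in (a) absorbs the logarithm. Thus exponents with $\sum c_s<1$ are attainable for all designs, and exponents with $\sum c_s>1$ are not.

*Proof of (a).* The function $\Lambda_s=-\log\bar F_s$ is a convex increasing bijection of $[0,\infty)$. Put $\eta=\varepsilon/K$. Let $M$ be the probability law with mass $1-\eta$ at zero and density $\eta(1+v)^{-2}$ on $(0,\infty)$. Draw independent $E_s\sim M$ and independent uniforms $U_s$, and define $\tau$ by
$$\Lambda_s(\tau_s)=\Lambda_s(t_s)+E_s .$$
If $\tau\in D$, let $V_s^-(\tau)$ be the lower limit computed at $\tau$, and set
$$a_s=\omega_s\{\Lambda_s(\tau_s)-\Lambda_s(V_s^-(\tau))\}.$$
Let $S$ be the event that $\tau\in D$ and $E_s\le a_s$ for all $s$. With $W(a)=\int_{[0,a]}e^v\,M(dv)$, define
$$p_s=\begin{cases}U_sW(0)/W(a_s)&\text{on }S,\text{ if }E_s=0,\\ W(E_s)/W(a_s)&\text{on }S,\text{ if }E_s>0,\\ U_s&\text{off }S.\end{cases}$$

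*Exactness.* Put $x_s=\Lambda_s(t_s)$. By (2), given $Z$, the vector $x$ has density proportional to $\mathbf 1\{t\in D\}\prod_se^{-x_s}h_s(x_s)$, for functions $h_s$ with $h_s\equiv1$ under $H_s$. The map $(x,E)\mapsto(x+E,E)$ preserves the product of Lebesgue measure and $M^{\otimes K}$. So, given $(Z,\tau)$, the law of $E$ is proportional to
$$\mathbf 1\{t\in D\}\prod_se^{E_s}\,h_s\big(\Lambda_s(\tau_s)-E_s\big)\,M(dE_s),\tag{5}$$
where $t$ is regarded as a function of $(\tau,E)$.

Suppose $\tau\in D$ and $0\le E_s\le a_s$ for all $s$. Convexity of $\Lambda_s$ gives
$$0\le\tau_s-t_s\le\omega_s\{\tau_s-V_s^-(\tau)\}.$$
Hence $t$ is a convex combination of $\tau$ and the $K$ points $\tau-\{\tau_s-V_s^-(\tau)\}e_s$. All of these lie in $D$, so the indicator in (5) equals one throughout $\prod_s[0,a_s]$.

It follows that, given $(Z,\tau)$ and $S$, the $E_s$ are independent. Under $H_s$, $E_s$ has distribution function $W(\cdot)/W(a_s)$, and $p_s$ is its randomized probability integral transform. Off $S$ the $p_s$ are independent uniforms. Joint exactness follows by averaging.

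*Power.* With probability at least $1-\varepsilon$, every $E_s$ is zero. Then $\tau=t$, the event $S$ holds, $a_s=\omega_s\log(1/\bar T_s)$ and $p_s\le1/W(a_s)$. Since $\eta\le1/2$,
$$W(a)\ge1-\eta+\eta\,\frac{e^a-1}{(1+a)^2}\ge\frac{\eta\,e^a}{(1+a)^2},$$
which gives the stated bound. ∎

*Proof of (b).* Work in $\mathbb R^{K+1}$. Put $b_s=K+1-s$, take $\gamma>0$ small, and let $\kappa=(2\gamma b_1-\gamma^2\|b\|^2)^{1/2}$. The design consists of $e_1,\dots,e_K$ and the two unit vectors
$$X_\pm=\pm(1-\gamma b_1)e_1-\gamma\sum_{s=2}^Kb_se_s+\kappa e_{K+1}.$$
Let $\mathcal E$ be the event that the path is $e_1,\dots,e_K$. Define
$$\nu=(b,\,-\kappa/\gamma),\qquad y^*=(b,\,\gamma\|b\|^2/\kappa),\qquad\mu=L(y^*-\nu),$$
where $L$ is large. Then $\nu^Ty^*=0$. The first $K$ coordinates of $\mu$ vanish, so every $H_s$ is true on $\mathcal E$.

*An upper bound for $\mathbb P(\mathcal E)$.* The first-step comparisons with $X_\pm$ are equivalent to
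$$\Big|\kappa y_{K+1}-\gamma\sum_{s=2}^Kb_sy_s\Big|\le\gamma b_1|y_1| .$$
They imply $(\kappa/\gamma)y_{K+1}\le\sum_{s\le K}b_s|y_s|$. So $\mathcal E$ is covered by $2^K$ half-spaces, each at distance $L\|\nu\|$ from $\mu$. Hence
$$\mathbb P(\mathcal E)\le2^Ke^{-L^2\|\nu\|^2/2}.$$

*The event near $y^*$.* At $y^*$ the first-step comparison $X_+^Ty\le y_1$, which reads $\nu^Ty\ge0$, is an equality. All other comparisons are strict, for three reasons. The $b_s$ are strictly decreasing. We have $|X_-^Ty^*|=b_1(1-2\gamma b_1)<b_1$. At later steps the scores of $X_\pm$ are at most $\gamma\|b\|^2/\kappa=O(\sqrt\gamma)$, which is less than $b_K=1$. Thus, near $y^*$, the event $\mathcal E$ is the half-space $\nu^Ty\ge0$.

For small $h>0$, let $O_h$ be the ball of radius $h^2$ about $y^*+h\nu$. On $O_h$,
$$t_s=b_s+O(h),\qquad t_s-V_s^-=\nu^Ty/b_s=h\|\nu\|^2/b_s+O(h^2).$$
Both $t_s$ and $V_s^-$ scale linearly with $y$. By (4), on the dilated ball $LO_h\subset\mathcal E$ we have, for every $s$,
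$$\bar T_s\le e^{-(t_s^2-(V_s^-)^2)/2}\le\exp\{-L^2(h\|\nu\|^2-O(h^2))\}.$$
Every point of $LO_h$ is within $L\{(1+h)\|\nu\|+h^2\}$ of $\mu$. Bounding the Gaussian density below and dividing by the bound on $\mathbb P(\mathcal E)$ gives, for large $L$,
$$\mathbb P(LO_h\mid\mathcal E)\ge2^{-K}\exp\{-L^2(h\|\nu\|^2+O(h^2))\}.$$

*Conclusion.* Given $\mathcal E$, the $p_s$ are i.i.d. uniform. The assumed power bound therefore forces
$$\varepsilon_02^{-K}\exp\{-L^2(h\|\nu\|^2+O(h^2))\}\le C^K\exp\Big\{-L^2(h\|\nu\|^2-O(h^2))\sum_sc_s\Big\}.$$
The $O(h^2)$ terms do not depend on $L$. Letting $L\to\infty$ and then $h\to0$ gives $\sum_sc_s\le1$. ∎

Part (b) is a worst case. For mutually orthogonal groups the whole box $\prod_s[V_s^-(\tau),\tau_s]$ lies in $D$, and the proof of (a) goes through with every $\omega_s=1$.

### 3.4 Nested hypotheses and unknown variance

For deciding when to stop, it is often enough to test the *complete null* $Q_{s-1}\mu=0$, as Fithian et al. (2015) do. These hypotheses are nested. We can exploit this by testing backwards along the path and resampling each coordinate once it has been tested. The use of null-preserving Markov moves in exact tests goes back to Besag and Clifford (1989).

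**Algorithm 2.** Set $v=y$. For $s=K,K-1,\dots,1$, carry out the following steps.

1. Draw $z\sim N(0,I)$. Replace $v$ by $(I-Q_s)v+Q_sz$ if this leaves the first $s$ selections unchanged.
2. Let $J_s$ be the interval of $x>0$ for which $(I-P_s)v+xu_s$ has the same first $s$ selections. Set $p_s=T\chi_s(t_s;J_s)$.
3. Draw $x$ from $\chi_{k_s}$ truncated to $J_s$, and replace $v$ by $(I-P_s)v+xu_s$.

On entering stage $s$, the vectors $v$ and $y$ share their first $s$ selections and their projection under $I-Q_s$. So $P_s,Q_s,t_s,u_s$ can all be read from $v$.

If $\sigma$ is unknown, assume $m_s=\operatorname{rank}Q_s\ge1$ and make two changes. In step 1, rescale $Q_sz$ to have length $\|Q_sv\|$. In steps 2 and 3, write
$$Q_{s-1}v=R(u_s\sin\phi+u'\cos\phi),\qquad u'=Q_sv/\|Q_sv\|,$$
and test and resample $\phi\in(0,\pi/2)$ in place of $t_s$. The reference density is proportional to $\sin^{k_s-1}\!\phi\,\cos^{m_s-1}\!\phi$, truncated to the angles that preserve the first $s$ selections. These angles form a finite union of intervals, as in the truncated $F$ test of Loftus and Taylor (2015).

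Let $k_0$ be the first $k\ge0$ with $Q_k\mu=0$, or $K$ if there is no such $k\le K$.

**Theorem 4.** *For every design and every $\mu$, with $\sigma$ known or unknown, the following holds conditionally on $k_0$ and $g_1,\dots,g_{k_0}$. The values $p_{k_0+1},\dots,p_K$ from Algorithm 2 are i.i.d. uniform and independent of $p_1,\dots,p_{k_0}$.*

*Proof.* Fix $g_1,\dots,g_k$ with $k<K$ that give $k_0=k$, and let $\mathcal L$ be the law of $y$ given these selections. Stage $s$ is a Markov kernel applied to $v$. We claim that if $s>k$ and $v\sim\mathcal L$, then the stage returns a uniform $p_s$ and, independently, a new vector with law $\mathcal L$.

Condition further on the first $s$ selections of $v$. Since $s>k$, we have $Q_{s-1}\mu=0$. Given $(I-Q_s)v$, the vector $Q_sv$ has the $N(0,Q_s)$ law restricted to the set of proposals that step 1 accepts. An accepted proposal has this same law, and acceptance is independent of $Q_sv$. So step 1 preserves the conditional law.

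Next, given $(I-P_s)v$ and $u_s$, Lemma 1 with $K$ replaced by $s$ shows that $t_s$ is $\chi_{k_s}$ truncated to $J_s$. Thus $p_s$ is uniform and independent of the conditioning variables. Step 3 builds the new vector from these variables and a fresh draw from the same truncated law. This proves the claim for known $\sigma$.

For unknown $\sigma$, condition also on $\|Q_sv\|$ in step 1, which replaces the Gaussian law by the uniform law on a sphere. In steps 2 and 3, condition on $(I-Q_{s-1})v$, $R$, $u_s$ and $u'$. Polar coordinates give the stated truncated density for $\phi$, whatever the value of $\sigma$. The same argument then applies.

By backward induction, after stage $k+1$ the values $p_{k+1},\dots,p_K$ are i.i.d. uniform and independent of the current $v$. The remaining $p$-values depend only on that $v$ and fresh randomness. ∎

## 4. The iterated test

The iterated statistic $\tilde T_s$ of Loftus and Taylor (2014) is defined like $T_s$, except that it keeps only the inequalities in (1) that come from step $s$. For mutually orthogonal groups, the discarded inequalities only bound $t_s$ from above. Then $\tilde T_s=\bar T_s\ge T_s$, and the test is indeed conservative. This does not extend to correlated designs.

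We also consider the max-$\chi$ $p$-value used for comparison in that paper. It refers the winning score to the largest score of the remaining groups on fresh noise. It is the known-variance analogue of the max-$t$ test of Buja and Brown (2014), which has likewise been described as conservative at later steps (Tibshirani et al., 2016).

**Theorem 5.** *Let $\mu=0$, and let all groups be single unit-norm columns with unit weights.*

*(a) Suppose the $G$ columns have common inner product $\rho\in(0,1)$. Under either score, as $G\to\infty$,*
$$\mathbb P(\tilde T_2\le\alpha)\to\alpha^{1/(1+\rho)}>\alpha\qquad(0<\alpha<1).$$
*The max-$\chi$ $p$-value at step two tends to zero in probability.*

*(b) Under the score of Loftus and Taylor (2014), there is a sequence of designs for which $\tilde T_2\to0$ in probability.*

The effect in (a) is related to the large adjusted statistics that Berk et al. (2013) found in exchangeable designs.

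*Proof of (a).* We may take $X_g=\sqrt\rho\,e_0+\sqrt{1-\rho}\,e_g$ and $y=(z_0,z_1,\dots,z_G)$. By the symmetry $y\mapsto-y$, assume $z_0>0$. Put $b=\sqrt{2\log G}$, and order $z_1,\dots,z_G$ as $z_{(1)}<\dots<z_{(G)}$. Standard extreme value theory (Leadbetter et al., 1983) gives
$$z_{(G)}=b+o_P(1),\qquad z_{(1)}=-b+o_P(1),\qquad b\,(z_{(2)}-z_{(1)})\Rightarrow\mathrm{Exp}(1).$$
The statements below hold with probability tending to one.

Since $\max_gX_g^Ty+\min_gX_g^Ty=2\sqrt\rho\,z_0+o_P(1)$, step one selects the index $h$ of $z_{(G)}$. The projected columns $Q_1X_j$ have common norm $\sqrt{1-\rho^2}$, so the two scores select the same group. Their common correlation is $\rho'=\rho/(1+\rho)$. Put
$$W_j=-\frac{X_j^TQ_1y}{\sqrt{1-\rho^2}}=\frac{\rho z_h-z_j}{\sqrt{1+\rho}}-c_\rho z_0\qquad(j\ne h),$$
where $c_\rho$ is a constant. Then
$$\max_jW_j=\sqrt{1+\rho}\;b+O_P(1),\qquad\min_jW_j\ge-\frac{(1-\rho)\,b}{\sqrt{1+\rho}}+O_P(1).$$
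So step two selects the index of $z_{(1)}$, and $t_2=\max_jW_j$.

Lowering $t_2$ by $d$ lowers every other $W_j$ by $\rho'd$. The step-two inequalities $|W_j-\rho'd|\le t_2-d$ become
$$d\le\frac{t_2-W_j}{1-\rho'},\qquad d\le\frac{t_2+W_j}{1+\rho'} .$$
They place no upper limit on $t_2$. The second family of bounds is at least of order $b$. The first family has minimum $d^*=\sqrt{1+\rho}\,(z_{(2)}-z_{(1)})$, so $d^*$ is the binding value. The normal hazard rate at $x$ is asymptotic to $x$, and therefore
$$-\log\tilde T_2=(1+o_P(1))\,t_2d^*\Rightarrow(1+\rho)\,\mathrm{Exp}(1).$$
This proves the first claim.

The winning unnormalized score is $(1+\rho)\sqrt{1-\rho}\,b+O_P(1)$. On fresh noise the largest such score is $\sqrt{1-\rho}\,b+O_P(1)$, whether or not the columns are projected. This proves the second claim. ∎

*Proof of (b).* Write $y=(y_0,z)\in\mathbb R\times\mathbb R^d$, and assume $y_0>0$ by symmetry. Let $\mathcal N=-\mathcal N$ be a finite set of unit vectors in $\mathbb R^d$ that comes within $1/d$ of every unit vector. The columns are
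$$X_0=e_0,\qquad X_v=(e_0+\sqrt8\,v)/3\quad(v\in\mathcal N).$$
As $d\to\infty$, with probability tending to one, step one selects the $X_v$ that maximizes $v^Tz$. The vector $z'=z-(v^Tz)v$ then satisfies $\|z'\|\le\|z\|/d=o_P(1)$.

The unit vector $q=(v-\sqrt8\,e_0)/3$ is orthogonal to $X_v$, and
$$Q_1y=\tau q+z',\qquad\tau=q^Ty=\sqrt d/3+O_P(1),\qquad Q_1X_0=-(\sqrt8/3)\,q .$$
For a residual $xq+z'$ with $x>0$, the score of $X_0$ is $\sqrt8\,x/3$. Since $X_{v'}^Tq=\sqrt8\,(v^Tv'-1)/9$, every other score is at most $2\sqrt8\,x/9+\|z'\|$. Thus $X_0$ wins whenever $x>4\|z'\|$.

Consequently step two selects $X_0$, with $t_2=\tau\to\infty$. The truncation interval has lower limit at most $4\|z'\|=o_P(1)$. By (3), $\tilde T_2\to0$ in probability. ∎

## 5. Applications

G'Sell et al. (2016) define the stopping rules
$$\hat k_F=\max\Big\{k:-\frac1k\sum_{s\le k}\log(1-p_s)\le\alpha\Big\},\qquad\hat k_S=\max\Big\{k:\prod_{s=k}^Kp_s^{1/s}\le\frac{\alpha k}K\Big\},$$
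with $\max\emptyset=0$. Each rule rejects the first $\hat k$ hypotheses.

Suppose the null $p$-values are i.i.d. uniform given the others. They prove that $\hat k_F$ then has FDR at most $\alpha$, wherever the nulls are located. If the nulls come last, they prove that $\hat k_S$ has familywise error rate at most $\alpha$. Under the same independence assumption, the procedure of Benjamini and Hochberg (1995) has FDR at most $\alpha$. Applying these results conditionally gives the following.

**Corollary 6.** *Let the design and the mean be arbitrary.*

*(a) With the $p$-values of Theorem 2 or Theorem 3(a), both $\hat k_F$ and the Benjamini–Hochberg procedure control the FDR for $H_1,\dots,H_K$ at level $\alpha$, conditionally on the path.*

*(b) With the $p$-values of Theorem 4, and with $\sigma$ known or unknown,*
$$\mathbb E\,\frac{(\hat k_F-k_0)_+}{\max(\hat k_F,1)}\le\alpha,\qquad\mathbb P(\hat k_S>k_0)\le\alpha .$$

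## 6. Discussion

The exact first-step law of $T\chi$ extends to an exact joint law along the whole path, with no condition on the design or the mean. Iterating the first-step test does not achieve this, and does not even control the level of a single later test.

Independence has a cost, which Theorem 3 identifies in the worst case. When rejections need not respect the order of the path, corrections for dependence applied to the $T_s$ may be more powerful (Benjamini and Yekutieli, 2001; Fithian and Lei, 2022). Our constructions are intended for procedures that need independence, such as those in Section 5.

Theorems 2 and 3 assume known variance. Theorem 4 removes that assumption but covers only complete nulls. The sharp exponents are stated for $\bar T_s$, so they do not account for values of $T_s$ that are small only because $t_s$ is near $V_s^+$. We do not know whether those exponents can be attained without randomization.

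## Appendix. A note on power

Loftus and Taylor (2014) show that their first-step test detects a single signal in an orthonormal design at the Bonferroni threshold. Algorithm 2 detects any number of signals, and their sizes need not be separated.

**Proposition 7.** *Let the groups be $G$ orthonormal columns with unit weights, and let $\sigma=1$ be known. Suppose that $1\le k\le K$, $k<G$, and that $k$ of the columns satisfy*
$$|X_g^T\mu|\ge\sqrt{2\log G}+\sqrt{2\log(k+1)}+c$$
*for some $c\ge0$. Then, for $0<\alpha<1$, Algorithm 2 satisfies $\mathbb P(\max_{s\le k}p_s>\alpha)\le e^{-c}/\alpha$.*

To first order, this is the threshold for exact support recovery (Butucea et al., 2018).

*Proof.* Put $b=\sqrt{2\log G}$ and $b'=\sqrt{2\log(k+1)}$, so that $1<b'\le b$. Let $\bar F(x)\le e^{-x^2/2}$ be the $\chi_1$ survival function.

At stage $s$, let $m$ be the largest $|X_g^Tz|$ over the columns not among the first $s$ selected, where $z$ is the fresh draw. If $\bar F(m)>\bar F(t_s)/\alpha$, then $m<t_s$. The proposal is then accepted, $J_s$ has lower endpoint $m$, and $p_s\le\alpha$ by (3). A union bound gives
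$$\mathbb P(p_s>\alpha\mid y)\le\alpha^{-1}\min\big(1,\,Ge^{-t_s^2/2}\big)\le\alpha^{-1}e^{-b'(t_s-b)} .$$

The values $t_1,\dots,t_k$ are the $k$ largest of the $|X_g^Ty|$. So the sum of the last bound over $s\le k$ is at most the corresponding sum over the $k$ signal columns. For each signal column,
$$\mathbb E\,e^{-b'(|X_g^Ty|-b)}\le e^{-b'(b'+c)+b'^2/2}=\frac{e^{-b'c}}{k+1}.$$
Summing over these columns completes the proof. ∎
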